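\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,tikz}
\usepackage[margin=25mm]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{obs}{Observation}
\newtheorem{clm}{Claim}

\begin{document}
\title{Complexity of coupled choosability of plane graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Assume $G$ is a plane graph and $k$ is a positive integer. If the vertices and faces of $G$ can be coloured from arbitrary lists of size $k$ so that adjacent or incident elements get distinct colours, then $G$ is called $k$-coupled-choosable. Barr and Biedl asked how hard it is to test this property. This paper settles the case $k=5$: the problem is $\Pi_2^p$-complete, even for 2-connected plane graphs that have a coupled $5$-colouring. Hence $5$-choosability of 1-planar graphs is $\Pi_2^p$-complete. We also prove that $5$-colourability of 1-planar graphs is NP-complete, which completes the classification of $k$-colourability for these graphs, and that $6$-choosability of 1-planar graphs is either trivial or $\Pi_2^p$-complete.
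\end{abstract}

\section{Introduction}

Graphs are finite, and simple unless stated otherwise. A \emph{$k$-list assignment} $L$ of a graph $G$ gives each vertex $v$ a set $L(v)$ of $k$ colours. An \emph{$L$-colouring} is a proper colouring $\phi$ with $\phi(v)\in L(v)$ for all $v$. The graph is \emph{$k$-choosable} if it has an $L$-colouring for every $k$-list assignment $L$. A graph is \emph{1-planar} if it has a drawing in the plane in which each edge is crossed at most once. In the decision problems below, a 1-planar graph is given together with such a drawing.

\begin{definition}
Assume $G$ is a connected plane graph. Let $X(G)$ be the graph whose vertices are the vertices and faces of $G$, two of them being joined if they are adjacent or incident in $G$. A \emph{coupled colouring} of $G$ is a proper colouring of $X(G)$. We say $G$ is \emph{$k$-coupled-choosable} if $X(G)$ is $k$-choosable.
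\end{definition}

The graph $X(G)$ is 1-planar. This led Ringel \cite{Ringel} to conjecture that 1-planar graphs are $6$-colourable, and the conjecture was proved by Borodin \cite{Borodin}. So $k$-colourability of 1-planar graphs is trivial for $k\ge6$, and it is polynomial for $k\le2$. It is NP-complete for $k=3$, already for planar graphs \cite{GJS}, and Grigoriev and Bodlaender \cite{GB} showed that it is NP-complete for $k=4$. As far as we know, the case $k=5$ had not been decided. Kr\'al' and Stacho \cite{KS} proved that five colours always suffice when no two crossings share an end vertex.

For planar graphs, the complexity of list colouring is understood. Every planar graph is $5$-choosable \cite{Thomassen}, some are not $4$-choosable \cite{Voigt}, and Gutner proved the following.

\begin{theorem}[\cite{Gutner}]\label{thm-gutner}
For $k=3$ and for $k=4$, it is $\Pi_2^p$-complete to decide whether a planar graph is $k$-choosable.
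\end{theorem}

Wang and Lih \cite{WL} proved that every plane graph is $7$-coupled-choosable and that $K_4$-minor free graphs are $5$-coupled-choosable. Barr and Biedl \cite{BB} proved that subgraphs of wheels are $5$-coupled-choosable, while the triangular prism does not even have a coupled $5$-colouring. They asked for the complexity of testing $k$-coupled-choosability.

Our results are as follows.

\begin{theorem}\label{thm-col}
It is NP-complete to decide whether a 1-planar graph of maximum degree at most $9$ is $5$-colourable.
\end{theorem}

\begin{theorem}\label{thm-main}
It is $\Pi_2^p$-complete to decide whether a plane graph is $5$-coupled-choosable. This holds even for 2-connected plane graphs that have a coupled $5$-colouring.
\end{theorem}

\begin{theorem}\label{thm-six}
Either every 1-planar graph is $6$-choosable, or it is $\Pi_2^p$-complete to decide whether a 1-planar graph is $6$-choosable.
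\end{theorem}

By Theorem \ref{thm-col}, $k$-colourability of 1-planar graphs is NP-complete for $k=3,4,5$ and polynomial for all other $k$. By Theorems \ref{thm-gutner} and \ref{thm-main}, $k$-choosability of 1-planar graphs is $\Pi_2^p$-complete for $k=3,4,5$. Membership in NP or $\Pi_2^p$ is clear in all these cases, so we only prove hardness.

We remark that Theorem \ref{thm-main} answers the question of Barr and Biedl for $k=5$ only. The cases $k=4$ and $k=6$ are not settled here, and neither is the complexity of coupled $5$-colourability.

\section{Proof of Theorem \ref{thm-col}}

For three vertices $a,b,c$, let $T(a,b,c)$ be the gadget consisting of a new triangle, each vertex of which is joined to $a$, $b$ and $c$.

\begin{obs}\label{obs-T}
A $5$-colouring of $a,b,c$ extends to $T(a,b,c)$ if and only if two of these vertices have the same colour. The gadget has a 1-planar drawing inside any triangular region with corners $a,b,c$.
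\end{obs}

For the drawing, take a triangular prism with outer triangle $abc$, add both diagonals in each quadrilateral face, and delete the edges of the outer triangle.

We reduce from the following version of planar 3-SAT, which is NP-complete \cite{DJPSY}. The incidence graph of variables and clauses is planar, each clause has two or three literals, and each variable occurs in exactly three clauses, twice positively and once negatively. Given such a formula $\Phi$, embed its incidence graph in the plane. Thicken the vertices to discs and the edges to bands, and construct a graph $G$ as follows.

\begin{itemize}
\item On the boundary of the disc of a clause, put vertices $c_1,c_2,c_3$ in clockwise order, so that each band at this disc is attached along one of the arcs $c_1c_2$, $c_2c_3$, $c_3c_1$. Draw $T(c_1,c_2,c_3)$ in the disc. If the clause has two literals, join the ends of the unused arc by an edge.
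\item On the boundary of the disc of a variable $x$, put vertices $x_1,x_2,x_3,x_4$ in clockwise order, so that the bands of the positive occurrences are attached along $x_1x_2$ and $x_3x_4$, and the band of the negative occurrence along $x_2x_3$. Draw the crossing edges $x_1x_3$ and $x_2x_4$ in the disc.
\item Assume a band joins the arcs $c_ic_{i+1}$ and $x_jx_{j+1}$, where $c_4=c_1$. Its corners, in cyclic order, are
$$u=c_i,\qquad v=c_{i+1},\qquad w=x_j,\qquad s=x_{j+1}.$$
Add the edges $vw$ and $su$ along its sides, and draw $T(u,w,s)$ in the half of the band with corners $u,w,s$.
\end{itemize}

The drawing is 1-planar. Each $c_i$ has degree at most $8$, each $x_j$ has degree at most $9$, and all other vertices have degree $5$.

\begin{clm}
If $G$ has a $5$-colouring $\phi$, then $\Phi$ is satisfiable.
\end{clm}
\begin{proof}
Make $x$ true if and only if $\phi(x_2)\ne\phi(x_3)$. By Observation \ref{obs-T}, each clause has an arc whose ends have the same colour. This is not an unused arc, so $\phi(u)=\phi(v)$ in some band at the clause. The edges $vw$ and $su$ show that $\phi(u)$ differs from both $\phi(w)$ and $\phi(s)$. Hence $\phi(w)=\phi(s)$, again by Observation \ref{obs-T}.

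If the band represents a negative occurrence of $x$, then $\phi(x_2)=\phi(x_3)$ and $x$ is false. If it represents a positive occurrence, then $\phi(x_1)=\phi(x_2)$ or $\phi(x_3)=\phi(x_4)$. As $x_1x_3$ and $x_2x_4$ are edges, $\phi(x_2)\ne\phi(x_3)$ and $x$ is true. In both cases the clause is satisfied.
\end{proof}

\begin{clm}
If $\Phi$ is satisfiable, then $G$ is $5$-colourable.
\end{clm}
\begin{proof}
Fix a satisfying assignment, and select one true literal in each clause. Call a band \emph{false} if its literal is false. Delete the new triangles of all the gadgets $T$, and make the following identifications.
\begin{enumerate}
\item[(I1)] If $x$ is true, identify $x_1$ with $x_2$ and $x_3$ with $x_4$. If $x$ is false, identify $x_2$ with $x_3$.
\item[(I2)] In each clause, identify the ends of the arc of the selected literal.
\item[(I3)] In each false band, identify $u$ with $w$.
\end{enumerate}
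Let $G'$ be the resulting multigraph. For each gadget $T(a,b,c)$, two of $a,b,c$ have been identified. So it suffices to show that $G'$ is $5$-colourable.

First, $G'$ is planar. If $x$ is true, then $x_2x_4$ becomes parallel to $x_1x_3$ and can be omitted. If $x$ is false, then replacing $x_1x_3,x_2x_4$ by $x_1x_2,x_3x_4$ does not change $G'$. This removes all crossings, and each identification is then the contraction of a curve inside a disc or a band.

Next we show that $G'$ has no loop. Call the classes formed by (I1) alone \emph{variable classes}, and those formed by (I2) alone \emph{clause classes}, including singletons. If $x$ is true, then only $x_2$ takes part in (I3). If $x$ is false, then only $x_1$ and $x_3$ do, and they lie in different variable classes. If the selected arc of a clause is $c_ic_{i+1}$, then $c_i$ does not take part in (I3). Thus each class is involved in (I3) at most once. Every vertex of $G'$ is therefore a single class, or the union of a variable class and a clause class joined through a false band.

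The edges $x_1x_3$ and $x_2x_4$, and the edges on unused arcs, join distinct classes of the same kind. So they are not loops. Assume the edge $vw$ or $su$ of a band is a loop. A variable and a clause share at most one band, so this band is false, and the loop is at the union of the classes of $u$ and $w$. But $v$ is not in the class of $u$, since the literal is not selected, and $s$ is not in the class of $w$, since the literal is false. This is a contradiction.

By the Five Colour Theorem, $G'$ is $5$-colourable.
\end{proof}

The two claims prove Theorem \ref{thm-col}.

\section{Two preliminary lemmas}

The first lemma simulates short lists by attaching copies of a fixed graph. This way of transferring hardness follows the use of choice-critical graphs in \cite{Gutner}.

\begin{definition}
Assume $R$ is a $k$-choosable graph with a root $r$. For a $k$-list assignment $L$, a colour of $L(r)$ is \emph{blocked} if no $L$-colouring of $R$ uses it on $r$. The \emph{$k$-deficiency} of $(R,r)$ is the largest number of blocked colours, taken over all $L$.
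\end{definition}

The $k$-deficiency is at most $k-1$. For a graph $F$, let $F[R,t]$ be obtained from $F$ by taking $t$ copies of $R$ for each vertex $v$ of $F$ and identifying their roots with $v$.

\begin{lem}\label{lem-def}
Assume $k\ge3$ and $(R,r)$ has $k$-deficiency $j\ge1$.
\begin{enumerate}
\item[(1)] If $tj<k$, then $F[R,t]$ is $k$-choosable if and only if $F$ is $(k-tj)$-choosable.
\item[(2)] If $j=k-1$, then adding a new root adjacent only to $r$ gives a rooted graph of $k$-deficiency $1$.
\item[(3)] If $j=k-2$, then taking two copies of $R$ and forming a triangle on their roots and a new root gives a rooted graph of $k$-deficiency $2$.
\end{enumerate}
\end{lem}
\begin{proof}
By renaming colours, we can block any prescribed $j$ colours of any prescribed list of the root.

(1) Assume $F$ is $(k-tj)$-choosable, and $L$ is a $k$-list assignment of $F[R,t]$. Each vertex of $F$ has at least $k-tj$ colours that are not blocked in any copy attached to it. Colour $F$ from these colours, and extend the colouring to each copy separately.

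Conversely, assume $F$ is not colourable from some $(k-tj)$-list assignment. Add $tj$ new colours to each list, and choose the lists of the attached copies so as to block all the new colours. Then $F[R,t]$ is not colourable from the resulting lists.

(2) For any lists, colour $R$ first. This excludes at most one colour of the new root. If all colours of $r$ except $\alpha$ are blocked, then $\alpha$ is blocked at the new root.

(3) For any lists, each old root has at least two unblocked colours. So the two copies can be coloured with distinct colours on their roots, and this excludes at most two colours of the new root. If all colours except $\alpha,\beta$ are blocked at both old roots, then $\alpha$ and $\beta$ are blocked at the new root.
\end{proof}

The second lemma allows us to work with a class of graphs that is more flexible than the graphs $X(G)$.

\begin{definition}
A \emph{frame} is a connected plane graph $H$ in which each vertex has \emph{type} $0$ or $1$ and some faces are \emph{marked}. Each marked face must be bounded by a $4$-cycle on which the types alternate. We denote by $H^+$ the simple graph obtained from $H$ by joining both pairs of opposite vertices in each marked face.
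\end{definition}

An edge that is not on a marked face may join vertices of the same type. We say a graph is a \emph{$4$-extension} of another if it is obtained from the other by repeatedly adding a new vertex with at most $4$ neighbours. Passing to a $4$-extension changes neither $5$-choosability nor $5$-colourability.

\begin{lem}\label{lem-frame}
Given a frame $H$ with at least three vertices, one can construct in polynomial time a 2-connected plane graph $G$ such that $X(G)$ is a $4$-extension of $H^+$.
\end{lem}
\begin{proof}
We modify the frame in four steps. Each modification replaces $H^+$ by a $4$-extension.

\medskip\noindent
{\bf Step 1} While $H$ has a cut-vertex $v$, choose edges $vu,vw$ that are consecutive around $v$ and belong to different blocks. The face between them is not marked. In this face add a vertex, of either type, adjacent to $u$ and $w$. This reduces the number of blocks, so eventually $H$ is 2-connected.

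\medskip\noindent
{\bf Step 2} Assume $uv$ is an edge whose ends have the same type. Neither face at $uv$ is marked. Replace $uv$ by two paths $ufv$ and $ugv$, where $f,g$ are new vertices of the other type, and mark the face $ufvg$. In $H^+$ the edge $uv$ survives, $f$ is added with neighbours $u,v$, and $g$ with neighbours $u,v,f$. After all such edges are treated, $H$ is 2-connected and the two types form a bipartition.

\medskip\noindent
{\bf Step 3} While $H$ has a face $v_1v_2\ldots v_{2t}$ with $t\ge3$, add in it a vertex adjacent to $v_1,v_3,v_5$, of the same type as $v_2$. This creates unmarked faces of lengths $4$, $4$ and $2t-2$. Eventually all faces have length $4$.

\medskip\noindent
{\bf Step 4} In each unmarked face $v_1v_2v_3v_4$, add a path $v_2mv_4$, and then paths $v_1gm$ and $v_3g'm$ in the two resulting faces. Give $m$ the type of $v_1$, give $g,g'$ the type of $v_2$, and mark the four new faces. In $H^+$, the vertices $m,g,g'$ are added in this order, with neighbourhoods
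$$\{v_1,v_2,v_3,v_4\},\qquad \{v_1,v_2,v_4,m\},\qquad \{v_3,v_2,v_4,m\}.$$
No edge is added between old vertices.

\medskip
Now every face of $H$ is marked. In each face draw an edge between its two vertices of type $0$. These edges form a loopless plane multigraph $G'$ on the vertices of type $0$.

For a vertex $f$ of type $1$, the edges drawn in the faces around $f$ form a cycle through the neighbours of $f$, possibly of length two. This cycle bounds the face of $G'$ containing $f$, and every face of $G'$ arises in this way. Two faces of $G'$ share an edge exactly when the corresponding vertices are opposite on a face of $H$. Hence $X(G')=H^+$.

Finally, in each class of parallel edges of $G'$, subdivide all edges but one, and call the result $G$. All adjacencies and incidences of $G'$ are preserved, and each subdividing vertex has four neighbours in $X(G)$. So $X(G)$ is a $4$-extension of $X(G')$. The graph $G$ is simple and all its faces are bounded by cycles, so it is 2-connected. The number of vertices added in the whole construction is linear in the size of the original frame.
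\end{proof}

\section{A more technical statement}

To apply Lemma \ref{lem-def} within the class of frames, we need a frame in which suitable lists force the colour of a vertex, although no lists of size $5$ prevent a colouring.

\begin{theorem}\label{thm-force}
There is a frame $R$, with a vertex $p$ on an unmarked face, such that $R^+$ is $5$-choosable and $(R^+,p)$ has $5$-deficiency $4$.
\end{theorem}

\noindent{\bf Proof of Theorem \ref{thm-main} (using Theorem \ref{thm-force})}
Assume $F$ is a plane graph, given as an instance of $3$-choosability. We may assume $F$ is connected, since joining two components by a new vertex of degree two does not affect $3$-choosability. Give the vertices of $F$ arbitrary types and leave its faces unmarked.

Redraw $R$ so that an unmarked face at $p$ is the outer face. For each vertex $v$ of $F$, place two copies of $R$ in a face at $v$, and join $v$ to both copies of $p$. The result is a frame $H$, of size linear in the size of $F$ because $R$ is fixed.

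Let $R'$ be obtained from $R^+$ by adding a root adjacent only to $p$. By Lemma \ref{lem-def}(2), $R'$ has $5$-deficiency $1$. Since $H^+=F[R',2]$, Lemma \ref{lem-def}(1) shows that $H^+$ is $5$-choosable if and only if $F$ is $3$-choosable.

Let $G$ be the 2-connected plane graph constructed from $H$ in Lemma \ref{lem-frame}. Then $G$ is $5$-coupled-choosable if and only if $F$ is $3$-choosable, and hardness follows from Theorem \ref{thm-gutner}. Moreover, every block of $H^+$ is an edge or a subgraph of $F$ or of $R^+$, and so is $5$-colourable. Hence $H^+$ is $5$-colourable, and $G$ has a coupled $5$-colouring. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm-six}}
Assume some 1-planar graph is not $6$-choosable. Choose such a graph $H$, connected and with as few edges as possible. Let $L$ be a $6$-list assignment for which $H$ has no $L$-colouring. By Borodin's theorem \cite{Borodin}, $H$ is $6$-colourable, so the lists are not all equal. Hence $L(u)\ne L(v)$ for some edge $uv$.

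The graph $R=H-uv$ is $6$-choosable, and every $L$-colouring of $R$ gives $u$ and $v$ the same colour. So the colours of $L(u)-L(v)$ are blocked at $u$, and the $6$-deficiency $j$ of $(R,u)$ satisfies $1\le j\le5$.

Any vertex of a 1-planar drawing can be placed on the outer region. Thus all the constructions of Lemma \ref{lem-def} preserve 1-planarity. By parts (2) and (3) of that lemma, we can replace $j=5$ by $j=1$, and $j=4$ by $j=2$. So we have a fixed rooted 1-planar graph $R$ with $j\in\{1,2,3\}$.

Assume $F$ is planar. If $j\in\{1,3\}$, then $F[R,3/j]$ is $6$-choosable if and only if $F$ is $3$-choosable. If $j=2$, then $F[R,1]$ is $6$-choosable if and only if $F$ is $4$-choosable. In each case Theorem \ref{thm-gutner} gives hardness. \qed

\section{Proof of Theorem \ref{thm-force}}

We first construct a gadget that can exclude one colouring of three vertices, but never more than one.

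\begin{definition}
Assume $p,q,s$ are the corners of an empty triangular region in an unmarked face of a frame, the side $pq$ is an edge, and $p,q$ have types $0,1$ respectively. The gadget $K(p,q,s)$ consists of new vertices $a,b,c,d$, of types $1,0,1,0$, and the edges
$$pa,\ qb,\ ab,\ bc,\ cd,\ da,\ qc,\ sc,\ sd,\ pd,$$
drawn in this region as in Figure \ref{fig-K}. The faces $pqba$ and $abcd$ are marked.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.65,
 vx/.style={circle,draw,fill=white,inner sep=1pt,minimum size=5mm}]
\node[vx] (p) at (-4,0) {$p$};
\node[vx] (q) at (4,0) {$q$};
\node[vx] (s) at (0,6.5) {$s$};
\node[vx] (a) at (-1,1.5) {$a$};
\node[vx] (b) at (1,1.5) {$b$};
\node[vx] (c) at (1,3.4) {$c$};
\node[vx] (d) at (-1,3.4) {$d$};
\draw (p)--(q)--(b)--(a)--(p)--(d)--(s)--(c)--(q);
\draw (a)--(d)--(c)--(b);
\draw[dashed] (p)--(b) (q)--(a) (a)--(c) (b)--(d);
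\end{tikzpicture}
\caption{The gadget $K(p,q,s)$. Dashed edges are the diagonals of the marked faces.}
\label{fig-K}
\end{figure}

After the diagonals are added, $\{a,b,c,d\}$ induces a copy of $K_4$. Outside this set, $a$ and $b$ are adjacent exactly to $p,q$, the vertex $c$ exactly to $q,s$, and $d$ exactly to $s,p$. Given lists on $a,b,c,d$, we say a triple $(\alpha,\beta,\gamma)$ is \emph{bad} if colouring $p,q,s$ with $\alpha,\beta,\gamma$ cannot be extended to the gadget.

\begin{lem}\label{lem-unique}
For any lists of size $5$ on $a,b,c,d$, there is at most one bad triple. Every triple of distinct colours is bad for some such lists.
\end{lem}
\begin{proof}
After $p,q,s$ are coloured, each of $a,b,c,d$ has at least three colours left. By Hall's theorem, they cannot be given distinct colours if and only if the four remaining lists are the same set $C$ of size three. So $(\alpha,\beta,\gamma)$ is bad if and only if its colours are distinct and, for some $3$-set $C$ containing none of them,
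$$L(a)=L(b)=C\cup\{\alpha,\beta\},\qquad L(c)=C\cup\{\beta,\gamma\},\qquad L(d)=C\cup\{\gamma,\alpha\}.$$
This proves the second statement. It also shows that the lists determine a bad triple, because
$$L(a)-L(c)=\{\alpha\},\qquad L(a)-L(d)=\{\beta\},\qquad L(c)-L(a)=\{\gamma\}.\qedhere$$
\end{proof}

Next we build a frame that is not $5$-choosable. As in the constructions of non-$4$-choosable planar graphs \cite{Voigt,Gutner}, we use one piece for each colouring of two fixed vertices.

Let $B$ have vertices $x,y$ of type $0$ and vertices $u_i,v_i$ of type $1$, for $i=1,\ldots,25$. Its edges are $xu_i,yu_i,xv_i,yv_i,u_iv_i$. Draw $25$ curves from $x$ to $y$ that divide the sphere into $25$ regions, and draw the $i$th piece inside the $i$th region. These curves are not edges.

The $i$th piece cuts its region into four triangular regions, with corner sets $\{x,u_i,y\}$, $\{x,v_i,y\}$, $\{x,u_i,v_i\}$ and $\{y,u_i,v_i\}$. They can hold the four gadgets
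$$K(x,u_i,y),\qquad K(x,v_i,y),\qquad K(x,u_i,v_i),\qquad K(y,u_i,v_i).$$
Let $\mathcal K$ be the set of all these $100$ gadgets. For $\mathcal S\subseteq\mathcal K$, let $B_{\mathcal S}$ be the frame obtained from $B$ by adding the gadgets of $\mathcal S$. Each of the $25$ curves runs through an unmarked face of $B_{\mathcal S}$, so both $x$ and $y$ lie on an unmarked face.

\begin{lem}\label{lem-notchoosable}
The graph $B_{\emptyset}^+$ is $5$-choosable, and $B_{\mathcal K}^+$ is not.
\end{lem}
\begin{proof}
In $B_{\emptyset}^+=B$, colour $x$ and $y$ first. Every other vertex has degree $3$, so the colouring can be completed greedily.

For $B_{\mathcal K}^+$, let $L(x)$ and $L(y)$ be disjoint $5$-sets avoiding $1,2,3$. List the elements of $L(x)\times L(y)$ as $(\alpha_i,\beta_i)$, for $i=1,\ldots,25$, and let
$$L(u_i)=L(v_i)=\{\alpha_i,\beta_i,1,2,3\}.$$
Using Lemma \ref{lem-unique}, choose the lists of the gadgets so that
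\begin{itemize}
\item $(\alpha_i,3,\beta_i)$ is bad for $K(x,u_i,y)$ and for $K(x,v_i,y)$,
\item $(\alpha_i,1,2)$ is bad for $K(x,u_i,v_i)$,
\item $(\beta_i,2,1)$ is bad for $K(y,u_i,v_i)$.
\end{itemize}
Assume $\phi$ is an $L$-colouring, and let $i$ satisfy $(\phi(x),\phi(y))=(\alpha_i,\beta_i)$. The first two gadgets prevent colour $3$ on $u_i$ and $v_i$. As these vertices are adjacent, $(\phi(u_i),\phi(v_i))$ is $(1,2)$ or $(2,1)$. The last two gadgets exclude both possibilities, a contradiction.
\end{proof}

Choose an inclusion-minimal $\mathcal S\subseteq\mathcal K$ such that $B_{\mathcal S}^+$ is not $5$-choosable. By Lemma \ref{lem-notchoosable}, such a set exists and is non-empty. Let $K(p,q,s)\in\mathcal S$, and let $R$ be obtained from $B_{\mathcal S}$ by removing this gadget. Then $p\in\{x,y\}$ lies on an unmarked face of $R$, and $R^+$ is $5$-choosable by the minimality of $\mathcal S$.

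Let $L$ be a $5$-list assignment for which $B_{\mathcal S}^+$ has no $L$-colouring. Every $L$-colouring of $R^+$ must give $p,q,s$ a bad triple for the removed gadget. By Lemma \ref{lem-unique} there is only one such triple, so all $L$-colourings of $R^+$ agree on $p$. Thus four colours of $L(p)$ are blocked, and $(R^+,p)$ has $5$-deficiency $4$. This proves Theorem \ref{thm-force}. \qed

\end{document}
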